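\documentstyle[preprint,aps]{revtex}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\draft
\title{Macroscopic superpositions of Bose-Einstein condensates\\
from logarithmically many scattered photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Counting the photons scattered between two Bose-Einstein condensates can create
superpositions of very different atom numbers. In the original scheme the result is
random, and the extreme superposition $|N,0\rangle\pm|0,N\rangle$ requires of order
$N^2$ photons, none of which may be missed. We prove that of order $\ln N$ photons are
sufficient. Two detectors are placed on either side of a dark fringe, and each count
triggers a preset phase shift. Two condensates of $N/2$ atoms then reach the extreme
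superposition at a fixed time, without postselection, with mean infidelity $O(\eps)$
after at most $\frac32\ln N+1/\eps+O(1)$ photons on average. The fidelity tends to one
if the fraction of missed photons is small compared with $1/\ln N$. We also prove that
of order $\ln N$ photons are necessary for Hermitian couplings linear in the collective
spin, whatever the detection method and the feedback rotations. In this class the
preparation time is asymptotically optimal, including its prefactor.
\end{abstract}

\section{Introduction}

Two independent Bose-Einstein condensates (BECs) with sharp atom numbers acquire a
relative phase when one detects particles that could have come from either of them
\cite{JAV96,CAS97}. If the detectors cannot tell several phase values apart, the atoms
are left in a superposition of these values. Ruostekoski, Collett, Graham, and Walls
\cite{RUO98} studied this effect for light scattered between two BECs. They derived
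superpositions of four phases in the limit of infinite atom number. In simulations with
$N=200$ atoms they found superpositions of very different atom numbers after several
thousand detections. Occasionally a trajectory came close to the extreme case
$|N,0\rangle\pm|0,N\rangle$, now called a NOON state. Neither the time nor the fidelity
of this event was controlled. Moreover, every photon changes the parity of the state,
so that a single missed count gives the superposition the wrong sign.

Measurement-induced superpositions have since been proposed for double wells
\cite{RUO00}, for outcoupled atoms \cite{MAZ08}, and for optically probed spin ensembles
\cite{MAS03,NIE09}. Mekhov and Ritsch \cite{MEK09} obtained them from light scattered into
a diffraction minimum and analyzed their sensitivity to missed counts. Cable and Dowling
\cite{CAB07} used feed-forward to convert two number states into a NOON state. They found
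mean fidelities of 0.87, 0.94, and 0.98 when one third, one half, and two thirds of the
particles are detected in the first step. A correction step removes further particles, and
some runs are discarded. Cable, Lalo\"e, and Mullin \cite{CAB11} developed this method
for BECs. In both cases the number of detections is proportional to $N$. Fewer photons
suffice if the response of a cavity is strongly nonlinear in the atomic populations
\cite{DAV18,NAG25}, and controlled interactions can create the state from a product state
in a time of order $(\ln N)/N$ \cite{SHO26}. We use neither of these resources.

In this paper we keep the initial state of Ref.~\cite{RUO98} and a scattering amplitude
linear in the collective spin, and we determine how many photons a NOON state requires.
For the original measurement the answer is at least of order $N^2$. With feedback it is
of order $\ln N$, and we prove both the upper and the lower bound. Our protocol keeps all
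the atoms, accepts every run, and needs no real-time estimate of the state. The bounds
hold at finite $N$ and use no phase-operator or Gaussian approximation. To our knowledge,
neither the logarithmic preparation nor its optimality has been shown before.

Some of the ingredients are known. Steering a signal towards a dark fringe is the
principle of the Dolinar receiver \cite{DOL73}. In MINFLUX microscopy an intensity
minimum is moved towards an emitter to save photons \cite{BAL17}, and in MINSTED it is
moved after each count \cite{WEB21}. Our bound on the photon number is a quantum
counterpart of the van Trees bounds used in that field \cite{KAL22}. Feedback triggered by
counts is described by the theory of Wiseman \cite{WIS94}. The problem here is to save
photons while preserving two opposite phases coherently, and to leave each of them in a
state of minimum uncertainty.

We set up the model in Sec.~\ref{basic} and derive two inequalities for its second
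moments in Sec.~\ref{moments}. Section~\ref{prep} gives the protocol and its error
bounds. The lower bounds are proved in Sec.~\ref{lower}, and Sec.~\ref{loss} treats
losses. We conclude in Sec.~\ref{conc}.

\section{Open system dynamics with feedback}

\subsection{Basic relations}
\label{basic}

Let $b$ and $c$ annihilate atoms in the two BECs. The total number $N=2j$ is even, and
the initial state is $|N/2,N/2\rangle$. The collective spin ${\bf J}=(X,Y,Z)$ has the
components
\beq
X={b^\dagger c+c^\dagger b\over2},\qquad
Y={b^\dagger c-c^\dagger b\over2i},\qquad
Z={b^\dagger b-c^\dagger c\over2},
\eeq
with $[X,Y]=iZ$ and cyclic permutations, and $X^2+Y^2+Z^2=\Lambda\equiv j(j+1)$. We work
in the two-mode Markovian model of Ref.~\cite{RUO98}. A detector with the Hermitian jump
operator $C$ counts at the rate $2\Gamma\av{C^2}$, where $\Gamma$ is set by the driving
light. In that reference the two jump operators are $X$ and $Y$. We allow a variable
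angle between the channels and apply a phase shift $U_\pm$ after each count:
\beq
C_\pm=Y\cos\delta\pm X\sin\delta,\qquad U_\pm=e^{\pm igZ}.
\label{channels}
\eeq
The angles $\delta$ and $g$ are preset functions of time. A count in channel $\pm$
multiplies the state vector by $U_\pm C_\pm$. Between counts the state evolves with
$H_{\rm eff}=-i\hbar\Gamma(C_+^2+C_-^2)$. The choice $\delta=\pi/4$, $g=0$ gives the model
of Ref.~\cite{RUO98}, up to a rotation about $Z$. A channel of the form (\ref{channels})
arises when the transitions $b^\dagger c$ and $c^\dagger b$ radiate into one mode with
equal strengths, as in balanced Raman coupling to a cavity \cite{DIM07}. We return to the
original optical set-up in Sec.~\ref{loss}.

In terms of $\tau=4\Gamma t$, the averaged state $\rho$ and the mean photon number
$\bar n$ obey
\bea
{d\rho\over d\tau}&=&{1\over2}\sum_\pm\left(U_\pm C_\pm\rho\, C_\pm U_\pm^\dagger
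-{1\over2}\{C_\pm^2,\rho\}\right),\label{master}\\
{d\bar n\over d\tau}&=&\av{Y^2\cos^2\delta+X^2\sin^2\delta}.\label{flux}
\eea

The parity $\Pi=(-1)^{c^\dagger c}$ anticommutes with $C_\pm$ and commutes with $U_\pm$
and $H_{\rm eff}$. After $n$ counts the state therefore has the parity $(-1)^{j+n}$. The
states $|\pm\rangle\propto(b^\dagger\pm c^\dagger)^N|0\rangle$, which have $X=\pm j$, are
exchanged by $\Pi$. If $P$ projects on their span, then $P$ applied to the conditional
state is always proportional to $|+\rangle+(-1)^{j+n}|-\rangle$. A final pulse
$e^{i\pi Y/2}$ turns this vector into
\beq
{1\over\sqrt2}\left[\,|N,0\rangle+(-1)^{j+n}|0,N\rangle\,\right].
\label{noon}
\eeq
The fidelity $F$ (squared overlap) with the state (\ref{noon}) thus equals $\av P$ before
the pulse. We write $\bar F$ for its average over all runs. With $V\equiv Y^2+Z^2$ we have
\beq
V-j=j^2-X^2\geq(N-1)(1-P).
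\label{gap}
\eeq
The task is therefore to bring $\av V$ from its initial value $\Lambda/2$ down to nearly
$j$.

\subsection{Moment inequalities}
\label{moments}

The equation for $\av V$ contains fourth moments. To control them we use, besides $\rho$,
an ensemble $\rho_\lambda$ in which each trajectory carries the weight
$\prod_k[1-\lambda(\tau_k)]$. Here the $\tau_k$ are the detection times and
$0\leq\lambda<1$. The weights are only a device of the proof. We have
$0\leq\rho_\lambda\leq\rho$, and $\rho_\lambda$ obeys Eq.~(\ref{master}) with the jump
term multiplied by $1-\lambda$. For any observable $A$,
\beq
{d\over d\tau}{\rm tr}(\rho_\lambda A)={\rm tr}\,\rho_\lambda\left[{\cal D}A
+(1-\lambda){\cal K}A-{\lambda\over2}\sum_\pm C_\pm AC_\pm\right],
\label{adjoint}
\eeq
where the back-action and the feedback are described by
\beq
{\cal D}A=-{1\over4}\sum_\pm[C_\pm,[C_\pm,A]],\qquad
{\cal K}A={1\over2}\sum_\pm C_\pm(U_\pm^\dagger AU_\pm-A)C_\pm .
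\eeq
The commutation relations give
\beq
{\cal D}Z^2=X^2\cos^2\delta+Y^2\sin^2\delta-Z^2\leq\Lambda,\qquad
{\cal D}V=(X^2-Z^2)\cos^2\delta\leq\Lambda .
\label{back}
\eeq
We introduce the scaled time $S=\Lambda\tau$. Since ${\cal K}Z^2=0$, both ensembles
satisfy
\beq
\av{Z^2}\leq S.
\label{zbound}
\eeq

For the feedback term we need three identities, all obtained by reordering factors:
\bea
i(ZXY-YXZ)&=&X^2-Y^2-Z^2,\label{id1}\\
X\{X,Y\}Y+Y\{X,Y\}X&=&4YX^2Y+3X^2-Y^2-3Z^2,\label{id2}\\
YZ^2Y&=&ZY^2Z+Y^2-Z^2.\label{id3}
\eea
The second follows from the first and from $X\{X,Y\}Y=2YX^2Y+3iZXY+Y^2$. We parametrize
the angles by
\beq
\xi=\tan^2\delta,\qquad \tan g=\kappa\tan\delta,\qquad 0<\kappa\leq2,
\eeq
and define
\beq
G=\sin^2g\cos^2\delta={\kappa^2\xi\over(1+\xi)(1+\kappa^2\xi)}.
\eeq
From $U_\pm^\dagger YU_\pm=Y\cos g\mp X\sin g$ we find exactly
\beq
{\cal K}V=G\left[Y(X^2-Y^2)Y+\xi X(X^2-Y^2)X
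-{X\{X,Y\}Y+Y\{X,Y\}X\over\kappa}\right].
\eeq
We insert Eq.~(\ref{id2}) and use $X(X^2-Y^2)X\leq\Lambda^2$ and
$Y^2+3Z^2-3X^2\leq3\Lambda$. This gives the operator inequality
\beq
{\cal K}V\leq G\left[-\left({4\over\kappa}-1\right)YX^2Y-Y^4+\xi\Lambda^2
+{3\Lambda\over\kappa}\right],
\label{key}
\eeq
which we use in two ways.

First take $\lambda=0$ and let $u={\rm tr}(\rho V)$. We have $4/\kappa-1\geq1$, and by
Eq.~(\ref{id3})
\beq
YX^2Y+Y^4=\Lambda Y^2-YZ^2Y\geq\Lambda(V-2Z^2-1).
\eeq
Equations (\ref{back}), (\ref{zbound}), and (\ref{key}) then yield
\beq
{du\over dS}\leq1+G\left[-u+2S+1+{3\over\kappa}+\xi\Lambda\right].
\label{first}
\eeq

For small $\kappa$ this estimate loses most of the damping. To retain it we drop $-Y^4$
in Eq.~(\ref{key}) and write $YX^2Y=\Lambda Y^2-YVY$. The positive term in $YVY$ can be
canceled by the last term of Eq.~(\ref{adjoint}), because
$\frac12\sum_\pm C_\pm VC_\pm\geq YVY\cos^2\delta$. The cancellation requires
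$\lambda\cos^2\delta=(1-\lambda)G(4/\kappa-1)$, that is,
\beq
\lambda={(4\kappa-\kappa^2)\xi\over1+4\kappa\xi},\qquad
(1-\lambda)G={\kappa^2\xi\over R},\qquad R\equiv(1+\xi)(1+4\kappa\xi).
\label{lambda}
\eeq
Let $u_\lambda={\rm tr}(\rho_\lambda V)$. Using $Y^2=V-Z^2$, ${\rm tr}\rho_\lambda\leq1$,
and $3/\kappa\leq\frac32(4/\kappa-1)$, we obtain
\beq
{du_\lambda\over dS}\leq1+{\kappa^2\xi\over R}\left[\left({4\over\kappa}-1\right)
\left(-u_\lambda+S+{3\over2}\right)+\xi\Lambda\right].
\label{second}
\eeq
Both (\ref{first}) and (\ref{second}) are closed linear inequalities valid for every $N$.

\subsection{Preparation of number state superpositions}
\label{prep}

Fix $0<\eps\leq1/4$ and an even $N\geq\eps^{-3}$. All constants implied by $O(\cdot)$
below are independent of $N$ and $\eps$. We specify the controls and the time as
functions of a parameter $\nu$, which runs from 2 at $S=0$ to $N$ at the final time
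$S_f=4\Gamma\Lambda t_f$. There are two stages, which meet at $\nu_1=\eps N$ and $S=S_1$.
For $2\leq\nu\leq\nu_1$ we choose
\beq
\kappa=2,\qquad \xi={1\over2\nu},\qquad
{dS\over d\nu}=\left(1+{2\over\nu}\right)\left(1+{1\over2\nu}\right).
\label{stage1}
\eeq
For $\nu_1\leq\nu\leq N$ we set $q=\eps\sqrt{N/\nu}$, so that $q\leq\sqrt\eps\leq1/2$, and
choose
\beq
\kappa=2q,\qquad \xi={1-q\over q\nu},\qquad {dS\over d\nu}={R\over4(1-q)}.
\label{stage2}
\eeq

The idea is as follows. The quantity $1/\nu$ plays the role of the phase variance,
modulo $\pi$. In the first stage both detectors stay within about one standard deviation
of the dark fringe, and a fixed number of photons halves the variance. In the second
stage they move many standard deviations away. The measurement then becomes nearly
Gaussian, and it brings the state close to minimum uncertainty. We now prove that
\bea
1-\bar F&\leq&{5\over4}\,\eps+O(\eps^{3/2}),\label{resF}\\
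\bar n&\leq&{3\over2}\ln(\eps N)+{1\over\eps}+O(1),\label{resn}\\
4\Gamma t_f&=&{1+5\eps+O(\eps^{3/2})\over N}.\label{rest}
\eea

We begin with the duration. Equation (\ref{stage1}) gives $S_1=\eps N+O(\ln N)$, and
$\ln N\leq\sqrt N\leq\eps^{3/2}N$. In the second stage
$\xi\leq1/(\eps^{3/2}N)\leq\eps^{3/2}$ and $4\kappa\xi\leq8/\nu\leq8\eps^2$. Hence
$R=1+O(\eps^{3/2})$ uniformly. We expand $1/(1-q)=1+q+O(q^2)$ and use
$\int q\,d\nu=2\eps N(1-\sqrt\eps)$ and $\int q^2d\nu=\eps^2N\ln(1/\eps)$. The result is
\beq
S_f-S_1={N\over4}\left[1+\eps+O(\eps^{3/2})\right],\qquad
S_f={N\over4}\left[1+5\eps+O(\eps^{3/2})\right].
\label{times}
\eeq
Since $\Lambda=(N^2/4)(1+2/N)$, this proves Eq.~(\ref{rest}).

Next we count the photons. In the first stage $h=1/\nu$ satisfies $dh/dS=-G(h-\xi)$.
When $\Lambda h+2S+5/2$ is substituted for $u$, the right side of Eq.~(\ref{first}) becomes
$1+\Lambda\,dh/dS$, which is less than the derivative of this function. Initially
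$u=\Lambda/2=\Lambda h$. By comparison,
\beq
u\leq{\Lambda\over\nu}+2S+{5\over2},\qquad S\leq S_1 .
\label{u1}
\eeq
Equation (\ref{flux}) implies $d\bar n/dS\leq u/\Lambda+\xi$. The first stage therefore
scatters at most
\beq
\int_0^{S_1}\left({3\over2\nu}+{2S+5/2\over\Lambda}\right)dS={3\over2}\ln\nu_1+O(1)
\label{n1}
\eeq
photons on average. In the second stage we drop $-Gu$ from Eq.~(\ref{first}) and use
$G\leq\kappa^2\xi$. With Eq.~(\ref{stage2}) this gives
\beq
{d(u-S)\over d\nu}\leq R\left[{q(2S+1)\over\nu}+{3\over2\nu}+{\Lambda\over\nu^2}\right].
\eeq
The first two terms integrate to $O(N)$ and the last to at most $\Lambda/\nu_1+O(N)$.
Together with Eq.~(\ref{u1}), we have $u\leq2\Lambda/\nu_1+O(N)$ throughout this stage, and so
\beq
{d\bar n\over dS}\leq{2\over\nu_1}+O(1/N)+\xi,\qquad
\xi\,dS={R\,d\nu\over4\eps\sqrt{N\nu}}.
\label{n2}
\eeq
By Eq.~(\ref{times}), the terms $2/\nu_1$ and $\xi$ each contribute at most
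$1/(2\eps)+O(1)$ photons. Adding Eq.~(\ref{n1}) proves Eq.~(\ref{resn}).

For the fidelity we take $\lambda=0$ in the first stage and the value (\ref{lambda}) in
the second. There $h=1/\nu$ satisfies
\beq
{dh\over dS}=-{4(1-q)\over R\nu^2}
=-{\kappa^2\xi\over R}\left[\left({4\over\kappa}-1\right)h-\xi\right].
\eeq
Let $\Lambda'=(S_1+1)\nu_1$. When $(\Lambda+\Lambda')h+S+3/2$ is substituted for
$u_\lambda$, the right side of Eq.~(\ref{second}) falls below the derivative of this
function by $\Lambda'\kappa^2\xi^2/R$. At $S_1$ the function equals the bound (\ref{u1}).
It therefore bounds $u_\lambda$ during the whole stage. At the final time
\beq
u_\lambda\leq{\Lambda\over N}+\eps(S_1+1)+S_f+{3\over2}
=j+N\left[{5\over4}\,\eps+O(\eps^{3/2})\right].
\label{ufinal}
\eeq
The weights remove little probability. Let $p={\rm tr}\rho_\lambda$ at the final time.
Setting $A=1$ in Eq.~(\ref{adjoint}) and using $\rho_\lambda\leq\rho$,
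$\lambda\leq8/\nu$, and Eq.~(\ref{n2}), we find
\beq
1-p\leq\int_{S_1}^{S_f}{8\over\nu}\,{d\bar n\over dS}\,dS
=O\left({\ln(1/\eps)\over\eps N}\right)+O\left({1\over\eps^{3/2}N}\right)=O(\eps^{3/2}).
\label{weight}
\eeq
Finally, $\bar F={\rm tr}(\rho P)\geq{\rm tr}(\rho_\lambda P)$, and Eq.~(\ref{gap}) gives
\beq
1-\bar F\leq1-p+{u_\lambda-jp\over N-1}\leq{u_\lambda-j\over N-1}+2(1-p).
\eeq
Inserting Eqs.~(\ref{ufinal}) and (\ref{weight}) proves Eq.~(\ref{resF}).

For example, with $\eps=1/\ln N$ the fidelity tends to one while
$\bar n\leq\frac52\ln N+O(1)$. The initial numbers need not be exactly equal. For the
state $|j+m,j-m\rangle$ with $m^2\leq N$, the same proof applies with $S+m^2$ in place of
$S$ on the right side of Eq.~(\ref{zbound}) and in the bounds derived from it. The bound
on the infidelity increases by $(1+\eps)m^2/(N-1)$, and the sign in Eq.~(\ref{noon})
becomes $(-1)^{j-m+n}$.

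\subsection{Lower bounds}
\label{lower}

We now consider a general protocol that starts from $|N/2,N/2\rangle$, with $N\geq6$, and
proceeds in steps. In each step the experimenter chooses a duration and a set of channels
$L_k={\bf n}_k\cdot{\bf J}$ with counting rates $4\Gamma w_k\av{L_k^2}$. Here the
${\bf n}_k$ are real unit vectors, $w_k\geq0$, and $\sum_kw_k\leq1$. The emitted light is
measured in any way and with any efficiency, and it does not return to the atoms. An
arbitrary spin rotation may follow. All choices, including when to stop, may depend on
earlier results. Our bounds do not depend on the length of the steps, so they also hold
for continuous feedback. The class contains both the scheme of Ref.~\cite{RUO98} and
ours.

The target may be a NOON state with any axis and any phase, chosen from the record. Let
$\zeta=1-\bar F$ be the mean infidelity, $\bar t$ the mean duration, and $\bar n$ the mean
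number of photons scattered by the atoms. We show that
\beq
\bar n\geq\left({1\over4}-\zeta\right)\ln\left(1+{N\over200}\right),\qquad
4\Gamma\bar t\geq{1-\sqrt{8\zeta}\over N}.
\label{lowerbounds}
\eeq

The proof follows the narrowest spin component,
\beq
\mu(\rho)=\min_{|{\bf e}|=1}\av{({\bf e}\cdot{\bf J})^2},
\eeq
which is the least eigenvalue of the matrix $M_{ab}=\frac12\av{\{J_a,J_b\}}$. It vanishes
initially, is invariant under rotations, and is concave in $\rho$. We first bound its
growth and then show that it must reach a value of order $N$.

In any right-handed frame, let $x,y,z$ denote $\av{X^2},\av{Y^2},\av{Z^2}$, and put
$d=x-y-z$. Equation (\ref{id1}) and the Cauchy-Schwarz inequality give
$|d|\leq2j\sqrt{yz}$. Since $j^2\leq x+y+z$,
\beq
d^2\leq4yz\,[d+2(y+z)].
\eeq
This implies $d\leq4yz+2(y+z)$, because otherwise
$d^2>4yzd+2(y+z)d\geq4yzd+8yz(y+z)$. If $z\leq y$, we obtain the uncertainty relation
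\beq
x-z\leq(4z+5)\,y .
\label{uncertainty}
\eeq

During a step, the state averaged over the results of that step obeys
$d\rho/d\tau=-\frac12\sum_kw_k[L_k,[L_k,\rho]]$. At a given instant, take the third axis
along an eigenvector of $M$ with the eigenvalue $\mu$. For one channel, choose the other
axes so that $L=Y\sin\vartheta+Z\cos\vartheta$. Then
\beq
-{1\over2}[L,[L,Z^2]]=(X^2-Z^2)\sin^2\vartheta+{1\over2}\{Y,Z\}\sin\vartheta\cos\vartheta .
\label{growth}
\eeq
In this frame $\av{\{Y,Z\}}=0$ and $z=\mu\leq y$, so that
$\av{L^2}\geq y\sin^2\vartheta$. By Eq.~(\ref{uncertainty}), the mean of
Eq.~(\ref{growth}) is at most $(4\mu+5)\av{L^2}$. It is also at most $j^2$. The function
$\mu$ is Lipschitz in time, and its right derivative cannot exceed that of $\av{Z^2}$ with
the axis held fixed. Summing over the channels, we have
\beq
{d\over d\tau}\,{1\over4}\ln\left(1+{4\mu\over5}\right)\leq\sum_kw_k\av{L_k^2}
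={d\bar n\over d\tau},\qquad {d\mu\over d\tau}\leq j^2 .
\eeq
Both $\mu$ and $\ln(1+4\mu/5)$ are concave in $\rho$. Conditioning on the results of a
step thus cannot raise their averages, and rotations leave them unchanged. Adding all
steps gives, for the final conditional states,
\beq
\bar n\geq{1\over4}\,{\rm E}\ln\left(1+{4\mu\over5}\right),\qquad
4\Gamma\bar t\,j^2\geq{\rm E}\,\mu ,
\label{budget}
\eeq
where E is the average over records.

It remains to relate $\mu$ to the fidelity. Let $|\phi\rangle$ be a NOON state and $B$ any
spin component. For $N>4$ the two branches do not interfere in the moments of $B$ up to
fourth order. The even moments are then those of a sum of $N$ independent variables
$\pm1/2$, each with some mean $r$. With $\sigma^2=N(1/4-r^2)$,
\bea
\beta&\equiv&\av{B^2}_\phi=N^2r^2+\sigma^2\geq N/4,\\
3\beta^2-\av{B^4}_\phi&=&2N^4r^4+(8N-6)r^2\sigma^2+\sigma^2/2\geq0 .
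\eea
Hence the part of $B^2|\phi\rangle$ orthogonal to $|\phi\rangle$ has norm at most
$\sqrt2\,\beta$. For a state $|\psi\rangle$ of fidelity $F$,
\beq
\sqrt{\beta\av{B^2}_\psi}\geq|\langle\phi|B^2|\psi\rangle|
\geq\beta\left[\sqrt F-\sqrt{2(1-F)}\right].
\eeq
The same holds for mixed states by purification. It follows that
\beq
\mu\geq{N\over4}\left[\sqrt F-\sqrt{2(1-F)}\right]_+^2
\geq{N\over4}\left[1-\sqrt{8(1-F)}\right],
\label{muF}
\eeq
where $[a]_+=\max(a,0)$. The last form and Jensen's inequality give
${\rm E}\,\mu\geq(N/4)(1-\sqrt{8\zeta})$. By Markov's inequality, $F\geq3/4$ with
probability at least $1-4\zeta$, and the first form then gives $4\mu/5\geq N/200$.
Substitution in Eq.~(\ref{budget}) proves both bounds (\ref{lowerbounds}).

For any fixed $0<\zeta<1/4$, the least possible photon number is therefore of order
$\ln N$. As the infidelity tends to zero, the duration (\ref{rest}) meets the lower bound
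with the same prefactor.

The original channels $X$ and $Y$ are far more costly, even if phase shifts about $Z$ and
an arbitrary stopping rule are allowed. For $\delta=\pi/4$, Eqs.~(\ref{flux}) and
(\ref{back}) show that ${\rm E}\av{Z^2}$ grows no faster than $\bar n$. A state of
fidelity $F$ with a NOON state in the number basis has $\av{Z^2}\geq Fj^2$. If one final
pulse is allowed, we still have $\av{Z^2}\geq\mu$ before that pulse. Thus
\beq
\bar n\geq{N^2\over4}\,\bar F\quad\mbox{without a pulse},\qquad
\bar n\geq{N\over4}\left(1-\sqrt{8\zeta}\right)\quad\mbox{with a final pulse}.
\eeq
The first of these agrees in size with the thousands of detections needed for $N=200$ in
Ref.~\cite{RUO98}.

\subsection{Detection of the scattered light}
\label{loss}

Suppose that each photon is registered with probability $\eta$, and that only registered
counts determine the feedback and the sign in Eq.~(\ref{noon}). Suppose also that each
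atom scatters incoherently at a rate $\gamma_s$ that does not depend on its state. A
trajectory with $n$ counts, no missed photon, and no incoherent event has the same final
state as in the ideal protocol. Its probability is multiplied by
$\eta^ne^{-N\gamma_st_f}$. All other trajectories contribute a nonnegative fidelity. The
actual mean fidelity $\bar F'$ therefore satisfies
$\bar F'\geq\bar F-(1-\eta)\bar n-N\gamma_st_f$, or
\beq
1-\bar F'\leq{5\over4}\,\eps+O(\eps^{3/2})
+(1-\eta)\left[{3\over2}\ln N+{1\over\eps}+O(1)\right]
+[1+O(\eps)]\,{\gamma_s\over4\Gamma}.
\eeq
With $\eps=1/\ln N$, the fidelity tends to one whenever $(1-\eta)\ln N\to0$ and
$\gamma_s/\Gamma\to0$. The last term does not grow with $N$. In a cavity,
$\Gamma/\gamma_s$ is the single-atom cooperativity up to a numerical factor. Without a
cavity one should not expect this term to be small.

The ideal protocol can also be run with the two fixed outputs of Ref.~\cite{RUO98}, if
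coherent rotations of the atoms are available. An initial pulse aligns the axis of the
number state with the spin component coupled to the first output. In the frame of the
atoms, this output has the jump operator $Z$. Homodyne detection of a Hermitian channel,
in the quadrature that carries no signal, produces only a known random rotation generated
by the jump operator, which feedback can undo exactly \cite{SZI14}. The second output
couples to a component in the $XY$ plane. Rotations about $Z$ switch it between $C_+$ and
$C_-$. In the limit of rapid switching, the Trotter formula gives the dynamics of
Sec.~\ref{basic} at half the rate. By Eq.~(\ref{zbound}), the first output adds at most
$S_f^2/(2\Lambda)=1/8+O(\eps)$ scattered photons.

\section{Conclusions}
\label{conc}

Two BECs with known, equal atom numbers can be driven into a NOON state of all their
atoms, with fidelity tending to one, by scattering of order $\ln N$ photons. The original
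measurement needs at least of order $N^2$. The gain comes from keeping the detectors near
a dark fringe until the phase is almost fully determined. It allows a fraction of missed
photons that falls only logarithmically with the size of the superposition. For Hermitian
couplings linear in the spin, no detection method or feedback law can improve the order
of the photon number or the leading term of the preparation time.

The coefficient of $\ln N$ at high fidelity lies between $1/4$ and $3/2$, and we have not
determined it. Nor have we shown that the term $1/\eps$ is necessary. The lower bounds do
not cover unbalanced couplings, such as $b^\dagger c$ alone. The model neglects collisions
and feedback delays, and the protocol uses fringe offsets as small as about
$(\eps N)^{-1/2}$. An experiment would need phase stability and fringe contrast at the
corresponding level.

\begin{references}
\bibitem{JAV96} J. Javanainen and S. M. Yoo, Phys. Rev. Lett. {\bf 76}, 161 (1996).
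\bibitem{CAS97} Y. Castin and J. Dalibard, Phys. Rev. A {\bf 55}, 4330 (1997).
\bibitem{RUO98} J. Ruostekoski, M. J. Collett, R. Graham, and D. F. Walls,
Phys. Rev. A {\bf 57}, 511 (1998); cond-mat/9708089.
\bibitem{RUO00} J. Ruostekoski, cond-mat/0005469.
\bibitem{MAZ08} I. E. Mazets, G. Kurizki, M. K. Oberthaler, and J. Schmiedmayer,
arXiv:0710.3578.
\bibitem{MAS03} S. Massar and E. S. Polzik, Phys. Rev. Lett. {\bf 91}, 060401 (2003).
\bibitem{NIE09} A. E. B. Nielsen, U. V. Poulsen, A. Negretti, and K. M\o lmer,
arXiv:0812.4048.
\bibitem{MEK09} I. B. Mekhov and H. Ritsch, Phys. Rev. Lett. {\bf 102}, 020403 (2009);
Phys. Rev. A {\bf 80}, 013604 (2009).
\bibitem{CAB07} H. Cable and J. P. Dowling, Phys. Rev. Lett. {\bf 99}, 163604 (2007);
arXiv:0704.0678.
\bibitem{CAB11} H. Cable, F. Lalo\"e, and W. J. Mullin, arXiv:1103.2304.
\bibitem{DAV18} E. J. Davis, Z. Wang, A. H. Safavi-Naeini, and M. H. Schleier-Smith,
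Phys. Rev. Lett. {\bf 121}, 123602 (2018).
\bibitem{NAG25} O. Nagib, M. Saffman, and K. M\o lmer, arXiv:2501.18881.
\bibitem{SHO26} L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov,
arXiv:2608.26241.
\bibitem{DOL73} S. J. Dolinar, MIT Res. Lab. Electron. Quart. Prog. Rep. {\bf 111}, 115
(1973).
\bibitem{BAL17} F. Balzarotti {\it et al.}, Science {\bf 355}, 606 (2017);
K. C. Gwosch {\it et al.}, Nat. Methods {\bf 17}, 217 (2020).
\bibitem{WEB21} M. Weber {\it et al.}, Nat. Photonics {\bf 15}, 361 (2021).
\bibitem{KAL22} D. Kalisvaart {\it et al.}, Biophys. J. {\bf 121}, 2279 (2022).
\bibitem{WIS94} H. M. Wiseman, Phys. Rev. A {\bf 49}, 2133 (1994).
\bibitem{DIM07} F. Dimer, B. Estienne, A. S. Parkins, and H. J. Carmichael,
Phys. Rev. A {\bf 75}, 013804 (2007).
\bibitem{SZI14} S. S. Szigeti, A. R. R. Carvalho, J. G. Morley, and M. R. Hush,
Phys. Rev. Lett. {\bf 113}, 020407 (2014).
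\end{references}

\end{document}
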